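# A short proof of single-loop acceleration for bilinear saddle point problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Grigas proved that bilinear saddle point problems with a smooth strongly convex primal term and a proximable dual term can be solved at the optimal linear rate without inner loops. They use two algorithms and two analyses, one for each conditioning regime. We obtain the result from one method, with no case distinction and a smaller rate constant. The proof consists of one quadratic identity and one convexity inequality. We also give short proofs of their two contraction inequalities exactly as stated, and extend their block-coordinate complexity bound to proximable dual terms and nonseparable objectives.

## 1. The theorem and what is new

Consider

$$\min_{x\in\mathbb R^m}\max_{y\in\mathbb R^n}\ f(x)+\langle y,Mx\rangle-\phi(y).$$

Here $f$ is $\mu$-strongly convex and $L$-smooth, $\phi$ is proper, closed and convex, and $s_{\min}^2I\preceq MM^\top\preceq s_{\max}^2I$ with $s_{\min}>0$. The linear term $b^\top y$ of [1] is absorbed into $\phi$. Put

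$$\kappa=L/\mu,\qquad \chi=s_{\max}^2/s_{\min}^2.$$

**Main theorem (Li and Grigas [1, Theorems 2.3 and 2.4]).** *The problem can be solved to accuracy $\epsilon$ in $O(\sqrt{\kappa\chi}\log(1/\epsilon))$ iterations of a single-loop method. Each iteration uses one gradient of $f$, one proximal step for $\phi$, and one product with each of $M$ and $M^\top$.*

More precisely, their $x$-side and $y$-side algorithms contract explicit Lyapunov functions by $1-1/\Pi_x$ and $1-1/\Pi_y$, where

$$\Pi_x=\max\Big\{\frac{\chi}{2a},\,3\sqrt\kappa+4a\kappa\Big\},\qquad a=\min\Big\{\frac15,\sqrt{\frac{\chi}{8\kappa}}\Big\},$$

$$\Pi_y=\max\Big\{\frac{2\chi}{\xi},\,4\xi\kappa\Big\},\qquad \xi=\max\Big\{1,\sqrt{\frac{\chi}{2\kappa}}\Big\}.$$

The first is $O(\sqrt{\kappa\chi})$ when $\chi=O(\kappa)$, and the second when $\kappa=O(\chi)$.

**Other known results.** For affine constraints, Salim et al. [2] attain $O(\sqrt{\kappa\chi}\log(1/\epsilon))$ matrix products with a Chebyshev inner loop, which also saves gradient evaluations. They derive a matching lower bound from [3]. Chen and Wei [4] attain the same complexity with an inner linear solver.

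Without its inner loop, the primal-momentum method of [2, 5] has the factor $\sqrt{\kappa\chi}+\chi$. Condat, Sadiev and Richtárik [6] give a unified analysis of a primal-momentum method with general $\phi$. Song et al. [7] give an optimal randomized single-loop method for decentralized consensus. I know of no proof of the full theorem other than that of [1].

**What is new.**

1. Theorem 1 proves the main theorem with one method for all $\kappa,\chi$. Its contraction factor is $1-1/\Pi_*$, where
$$\Pi_*=1+\tfrac12\sqrt{(2\kappa+1)(\chi+2)}<\min\{\Pi_x,\Pi_y\}.$$
2. Theorem 2 gives short proofs for the two original algorithms, with their Lyapunov functions and constants. It is independent of Theorem 1.
3. Theorem 3 adapts the proof of Theorem 1 to block sampling. It attains the complexity order of [1, Section 3] while allowing general $\phi$ and nonseparable $f$. These extensions are posed as future work in [1].

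The lower bounds of [1] are separate results, which we neither use nor reprove.

**Sources of the ideas.** The averaging scheme is that of Auslender and Teboulle [8]. The gain from moving strong convexity into its proximal step is noted in [6]. Lan and Zhou [9] showed how to replace a proximal step on a conjugate function by a gradient evaluation. Hendrikx, Bach and Massoulié use a lifted dual like ours in decentralized optimization. They accelerate it directly with proximal oracles [10], and through an outer loop with gradient oracles [11]. Here it is accelerated directly with gradients. The random refresh in Section 5 follows [12], as does [1].

## 2. Conventions

Write $\|v\|_B^2=\langle v,Bv\rangle$ and $D_h(x,x')=h(x)-h(x')-\langle\nabla h(x'),x-x'\rangle$. A superscript $+$ denotes the next iterate. Besides basic convex analysis, we use only the following textbook fact [13, Theorem 2.1.5]. If $h$ is convex and $\ell$-smooth, then

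$$\frac1{2\ell}\|\nabla h(x)-\nabla h(x')\|^2\le D_h(x,x')\le\frac\ell2\|x-x'\|^2.\tag{1}$$

The dual objective $\phi(y)+f^*(-M^\top y)$ is closed and strongly convex. Its minimizer $y^*$, together with $x^*=\nabla f^*(-M^\top y^*)$, is the unique solution of the saddle point conditions

$$\nabla f(x^*)+M^\top y^*=0,\qquad Mx^*\in\partial\phi(y^*).\tag{2}$$

Put $D_\phi(y,y^*)=\phi(y)-\phi(y^*)-\langle Mx^*,y-y^*\rangle\ge0$.

**Scaling.** For $t,\rho>0$, replace $f,M,y,\phi$ by $tf$, $M/\rho$, $t\rho y$, $t\phi(\cdot/(t\rho))$. This multiplies the saddle function by $t$. It preserves $\kappa$, $\chi$ and the cost of each oracle.

**Centering.** In the proofs we move the origin to $(x^*,y^*)$ and replace $f,\phi$ by $D_f(\cdot,x^*),D_\phi(\cdot,y^*)$. By (2), the errors of each method below follow the same recursion for this centered problem. We may therefore assume

$$x^*=0,\quad y^*=0,\quad f(0)=0,\quad\nabla f(0)=0,\quad\phi\ge\phi(0)=0.$$

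## 3. Proof of the main theorem

### A matrix with condition number $O(\kappa\chi)$

Scale so that $\mu=s_{\min}=1$. Then $h=f-\frac12\|\cdot\|^2$ is convex and $\kappa$-smooth. To each pair $(x,y)$ attach

$$z=\nabla h(x),\qquad d=x-z/\kappa,\qquad w=(y,z).$$

Let $Kw=M^\top y+z$, and define the symmetric matrix $A$ by

$$Aw=(MKw,\ Kw+z/\kappa),\qquad\text{so that}\qquad\|w\|_A^2=\|Kw\|^2+\|z\|^2/\kappa.$$

Conditions (2) give $x^*=-Kw^*$ and $Aw^*+(Mx^*,d^*)=0$.

For every vector $w=(y,z)$ we have $\|z\|^2\le\kappa\|w\|_A^2$, and Cauchy–Schwarz gives

$$\|y\|^2\le\|Kw-z\|^2\le(1+\kappa)\|w\|_A^2,\qquad\|Kw\|^2\le(\chi+1)\|w\|^2.$$

Hence

$$\nu I\preceq A\preceq\Lambda I,\qquad\nu=\frac1{2\kappa+1},\quad\Lambda=\chi+2.\tag{3}$$

Both condition numbers now sit in one matrix, so a single momentum parameter will suffice.

### The method

Set

$$C=A-\nu I,\qquad\alpha=\sqrt{\nu/\Lambda},\qquad\lambda=\nu/\alpha,\qquad c=\kappa(\lambda+\nu).$$

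Then $\alpha\le\frac13$ and $\Pi_*=1+\frac1{2\alpha}$. Since $c=\kappa\nu(1+1/\alpha)$ and $\frac13\le\kappa\nu\le\frac12$, we have $1\le c\le\Pi_*$.

Start from any $x,y$, put $\bar w=w$, and repeat

$$\begin{aligned}
\tilde w&=(1-\alpha)\bar w+\alpha w,\\
(r,s)&=(\lambda w-C\tilde w)/(\lambda+\nu),\\
y^+&=\operatorname{prox}_{\phi/(\lambda+\nu)}(r),\qquad x^+=s/\kappa+(1-1/c)\,d,\\
\bar w^+&=(1-\alpha)\bar w+\alpha w^+.
\end{aligned}\tag{4}$$

An iteration uses one gradient, one proximal step, and one product with each of $M$ and $M^\top$. Since $x^+=d^++z^+/\kappa$, the two middle lines say that, for some $g\in\partial\phi(y^+)$,

$$\lambda(w^+-w)+\nu w^++C\tilde w+\beta=0,\qquad\beta=\big(g,\ d^++(c-1)(d^+-d)\big).\tag{5}$$

The idea is visible in (5). With $\beta=(g,d^+)$ it would be an ordinary accelerated proximal step, but implicit in $x^+$. The extra term $(c-1)(d^+-d)$ cancels the unknown gradient $z^+$ and makes the step explicit. In the analysis, this term telescopes.

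**Theorem 1.** *Let $V(x)=D_h(x,x^*)-\frac1{2\kappa}\|z-z^*\|^2$, which is nonnegative by (1), and let*

$$E=\nu(1+2\alpha)\|w-w^*\|^2+\|\bar w-w^*\|_C^2+2\alpha c\,V(x).$$

*Every iteration of (4) satisfies*

$$E^++2\alpha D_\phi(y^+,y^*)\le(1-1/\Pi_*)\,E.$$

**Proof.** Center the problem, which amounts to subtracting $Aw^*+(Mx^*,d^*)=0$ from (5). The left inequality of (1), at an arbitrary point $x$ and at $x^+$, rearranges to

$$\langle z^+,d^+-d\rangle\ge V(x^+)-V(x).$$

Apply this at $0$ with weight $1$, and at the current iterate with weight $c-1$. Since $\langle g,y^+\rangle\ge\phi(y^+)$, we get

$$\langle\beta,w^+\rangle\ge\phi(y^+)+cV(x^+)-(c-1)V(x).\tag{6}$$

Expanding the definitions of $\tilde w$ and $\bar w^+$ gives the identity

$$2\alpha\langle C\tilde w,w^+\rangle=\|\bar w^+\|_C^2-(1-\alpha)^2\|\bar w\|_C^2+\alpha^2\|w\|_C^2-\alpha^2\|w^+-w\|_C^2.\tag{7}$$

Now take the inner product of (5) with $2\alpha w^+$. The first term contributes

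$$\nu\big(\|w^+\|^2-\|w\|^2+\|w^+-w\|^2\big).$$

Its last summand absorbs the last term of (7), because $0\preceq\alpha^2C\preceq\nu I$. Use (6) and drop $\alpha^2\|w\|_C^2$ to obtain

$$E^++2\alpha\phi(y^+)\le\nu\|w\|^2+(1-\alpha)^2\|\bar w\|_C^2+2\alpha(c-1)V(x).$$

The terms on the right are the three terms of $E$, multiplied by $\frac1{1+2\alpha}$, $(1-\alpha)^2$ and $1-\frac1c$. Each factor is at most $\frac1{1+2\alpha}=1-1/\Pi_*$. ∎

Output $y_k$ and $\hat x_k=-Kw_k$. Then

$$\|\hat x_k-x^*\|^2+\|y_k-y^*\|^2\le\Lambda\|w_k-w^*\|^2\le\alpha^{-2}(1-1/\Pi_*)^kE_0.$$

Since $\Pi_*=O(\sqrt{\kappa\chi})$, this proves the main theorem.

**Comparison of constants.** From $(2\kappa+1)(\chi+2)\le8\kappa\chi+1$ we get $\Pi_*<\sqrt{2\kappa\chi}+1.1$. Bounding each maximum below by an average and using AM–GM gives

$$\Pi_x\ge\sqrt{2\kappa\chi}+\tfrac32,\qquad\Pi_y\ge2\sqrt{2\kappa\chi}\ge\sqrt{2\kappa\chi}+\sqrt2.$$

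Thus $\Pi_*<\min\{\Pi_x,\Pi_y\}$ always. As $\kappa,\chi\to\infty$, we have $\Pi_*\sim\frac12\sqrt{2\kappa\chi}$.

## 4. The two original algorithms

Scale with $\rho=s_{\max}$ and with $t$ equal to the parameter $t$ of [1], and then center. The parameters $t,s,\hat s$ of [1] all become $1$. Its $x$-side Lyapunov function is multiplied by $t$, and its $y$-side function by $t^2$.

In this section $L,\mu$ are the scaled constants, and the iterates are named as in [1]. The parameters called $\alpha,\chi$ in its $x$-side algorithm are called $a,\sigma$ here. Put

$$S=MM^\top,\quad G=I-S,\quad\theta=1-\frac1\Pi,\quad\tau=\frac{\xi-1}\theta,\quad\gamma=\frac{\xi-1}{1+\tau},$$

so that $I/\chi\preceq S\preceq I$.

**Theorem 2.** *In both of the following cases, $\Psi^+\le\theta\Psi$.*

*(a) The $x$-side algorithm. Let $0<a<\frac14$, $L=\frac{1-4a}{1+4a}$ and $\Pi\ge\max\{\frac\chi{2a},\,\mu^{-1/2}+4a\kappa\}$. Put $\sigma=\frac1\Pi+4aL$ and $\xi=(1+4aL)/\sigma$. With $\hat x=\xi z-(\xi-1)x$ and $v=z+\tau(z-x)$, let*

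$$y^+=\operatorname{prox}_{\sigma\phi}\big(Gy+M(\sigma\hat x-\nabla f(z))\big),$$

$$x^+=z-\nabla f(z)-M^\top y^+,\qquad z^+=x^++\gamma(x^+-x),$$

$$\Psi=\tfrac12\|y\|_{G+2aS}^2+f(x)+\tfrac\sigma{2\xi}\|v\|^2.$$

*(b) The $y$-side algorithm. Let $L=\frac12$, $\xi\ge1$ and $\Pi\ge\max\{2\chi/\xi,\,4\xi\kappa\}$. With $u=w+\tau(w-y)$, let*

$$y^+=\operatorname{prox}_\phi\big(Gw+M(x-\nabla f(x))\big),$$

$$w^+=y^++\gamma(y^+-y),\qquad x^+=x-\tfrac1{2\xi}\big(\nabla f(x)+M^\top u^+\big),$$

$$\Psi=\|x\|^2-(2-\tfrac1\xi)f(x)+\phi(y)+\tfrac12\|y\|_S^2+\tfrac1{2\xi^2}\|u\|_{I-S/2}^2.$$

This contains Theorems 2.3 and 2.4 of [1] and their full versions D.1 and E.1. In (a), note that $a\le\frac15$ gives $\mu^{-1/2}\le3\sqrt\kappa$.

**Proof.** Both dual steps have the form $y^+=\operatorname{prox}_{\sigma\phi}(Gw+Mp)$, with $w=y$ in (a) and $\sigma=1$ in (b). Let $F=\sigma\phi+\frac12\|\cdot\|_S^2$. Then $y^+$ minimizes the $1$-strongly convex function $F-\langle Mp,\cdot\rangle+\frac12\|\cdot-w\|_G^2$. So for every $y'$,

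$$F(y^+)+\tfrac12\|y^+-y'\|^2\le F(y')+\langle Mp,y^+-y'\rangle+\tfrac12\|w-y'\|_G^2.\tag{8}$$

**(a)** Put $g=\nabla f(z)$ and $r=g+M^\top y^+$. The definitions give

$$v^+=\hat x-\xi r,\qquad\hat x=\theta v+z/\Pi,\qquad\sigma\xi=\sigma+\theta=1+4aL.$$

The next four lines follow from (8) at $y'=0$, from expanding a square, and from the two sides of (1):

$$\begin{aligned}
\tfrac12\|y^+\|_G^2&\le\tfrac12\|y\|_G^2+\langle r-g,\sigma\hat x-r\rangle,\\
\tfrac\sigma{2\xi}\|v^+\|^2&=\tfrac\sigma{2\xi}\|\hat x\|^2-\langle r,\sigma\hat x\rangle+\tfrac{\sigma\xi}2\|r\|^2,\\
f(x^+)&\le f(z)-\langle g,r\rangle+\tfrac L2\|r\|^2,\\
a\|y^+\|_S^2=a\|r-g\|^2&\le2a\|r\|^2+4aLf(z).
\end{aligned}$$

Add them. All terms in $r$ cancel, because $\sigma\xi+L+4a=2$. Since $\sigma\hat x=\sigma z+\theta(z-x)$, strong convexity gives

$$\langle g,\sigma\hat x\rangle\ge(\sigma+\theta)f(z)-\theta f(x)+\tfrac{\sigma\mu}2\|z\|^2.$$

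Therefore

$$\Psi^+\le\tfrac12\|y\|_G^2+\theta f(x)+\tfrac\sigma{2\xi}\big(\|\hat x\|^2-\xi\mu\|z\|^2\big).$$

We have $\mu\Pi\ge\sqrt\mu+4aL\ge\sigma\ge1/\xi$, so Jensen's inequality bounds the bracket by $\theta\|v\|^2$. Finally, $(G+2aS)/\Pi\preceq I/\Pi\preceq2aS$, which gives $G\preceq\theta(G+2aS)$.

**(b)** Put $P(x)=\|x\|^2-(2-\frac1\xi)f(x)$, $g=\nabla f(x)$, $p=x-g$ and $q=M^\top u^+$. By convexity of $f$,

$$\begin{aligned}
P(x^+)&\le P(x)+\langle2p+g/\xi,\,x^+-x\rangle+\|x^+-x\|^2\\
&=P(x)-\tfrac1\xi\langle p,g+q\rangle+\tfrac1{4\xi^2}\big(\|q\|^2-\|g\|^2\big).
\end{aligned}$$

By (1), $\|g\|^2\le\frac12\langle g,x\rangle$. Hence $\langle p,g\rangle\ge\frac12\langle g,x\rangle\ge\|x\|^2/(4\kappa)\ge\xi P(x)/\Pi$.

Add (8) at $y'=(1-1/\xi)y$. For this point, $\xi(y^+-y')=u^+$ and $\xi(w-y')=\theta u+w/\Pi$. The terms $\langle p,q\rangle$ cancel, and $\|q\|^2=\|u^+\|_S^2$ moves to the left:

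$$\Psi^+\le\theta P(x)+F(y')+\tfrac1{2\xi^2}\|\theta u+w/\Pi\|_G^2.$$

Convexity of $\phi$ and $\Pi\ge\xi$ give

$$F(y')\le\theta F(y)-\tfrac{\xi-1}{2\xi^2}\|y\|_S^2.$$

Also $G\preceq(\chi-1)S$ and $2(\chi-1)/\Pi\le\xi-1/\Pi=\theta(1+\tau)$. Apply Jensen's inequality twice, the second time to $w=(u+\tau y)/(1+\tau)$:

$$\|\theta u+w/\Pi\|_G^2\le\theta\|u\|_G^2+\tfrac{\theta(1+\tau)}2\|w\|_S^2\le\theta\|u\|_{I-S/2}^2+\tfrac{\xi-1}2\|y\|_S^2.$$

The last three displays give $\Psi^+\le\theta\Psi$. ∎

## 5. Extension to block sampling

Return to the scaling and notation of Section 3. Suppose $M=(M_1,\dots,M_N)$ with $\|M_i\|^2\le\bar\chi$. In the notation of [1], $\bar\chi=\bar s_{\max}^2/s_{\min}^2$. We do not assume that $f$ is separable or that $\phi$ is linear.

Define $C,\alpha,\lambda,c$ by the same formulas as before, but from

$$\nu=\frac1{4\kappa+2},\qquad\Lambda=4\bar\chi+5.$$

Then $\alpha<\frac15$ and $\frac16\le\kappa\nu\le\frac14$, so $1\le c\le1/\alpha$. Let $J(y,z)=(Ny,z)$. The lower bound in (3) now reads $A\succeq2\nu I$. Since $\|M\|^2\le N\bar\chi$, Cauchy–Schwarz gives $A\preceq(\bar\chi+2)J$. Thus

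$$A\preceq2C,\qquad\Lambda J-C\succeq3\bar\chi J.\tag{9}$$

**The method.** Draw $i$ uniformly from $\{1,\dots,N\}$. Put $\delta=K(w-\bar w)$ and $e=\alpha(NM_i\delta_i-M\delta)$, where $\delta_i$ is block $i$ of $\delta$. Define a trial step by (4), with the changes

$$(r,s)=(\lambda J+\nu I)^{-1}\big(\lambda Jw-C\tilde w-(e,0)\big),\qquad y^+=\operatorname{prox}_{\phi/(N\lambda+\nu)}(r).$$

Always accept $y^+$. Independently, with probability $1/N$, also accept $(x^+,\bar w^+)$. Otherwise keep $(x,\bar w)$.

**Cost.** Store $z$ and $MK\bar w$. The $y$-component of $C\tilde w+(e,0)$ equals $MK\bar w+\alpha NM_i\delta_i-\nu\tilde y$, so computing $y^+$ takes two block products. The rest of the trial step is computed only when accepted. It takes one full gradient and three full products, including the update of $MK\bar w$. An iteration therefore costs one proximal step and, in expectation, five block products and $1/N$ of a full gradient. For separable $f$, the latter is one block gradient.

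**Theorem 3.** *Let*

$$Y=\nu(N+2\alpha)\|y-y^*\|^2,\qquad Z=\nu(1+2\alpha)\|z-z^*\|^2+\|\bar w-w^*\|_C^2+2\alpha cV(x).$$

*Each iteration contracts $Y+NZ$ in conditional expectation by the factor $1-\alpha/N$. The iteration complexity is therefore $O\big(N\sqrt{\kappa(1+\bar\chi)}\log(1/\epsilon)\big)$.*

**Proof.** Center the problem and condition on the current state. The trial step satisfies

$$\lambda J(w^+-w)+\nu w^++C\tilde w+(e,0)+\beta=0.$$

Take the inner product with $2\alpha w^+$ and use (6), (7) and (9). The trial values satisfy

$$Y^++Z^+\le\nu\|w\|_J^2+(1-\alpha)^2\|\bar w\|_C^2-\alpha^2\|w\|_C^2+2\alpha(c-1)V(x)+R,$$

where

$$R=-2\alpha\langle e,y^+\rangle-3N\bar\chi\alpha^2\|y^+-y\|^2\le-2\alpha\langle e,y\rangle+\frac{\|e\|^2}{3N\bar\chi}.$$

We have $\mathbb Ee=0$ and $\mathbb E\|e\|^2\le\alpha^2N\bar\chi\|\delta\|^2$. Also $\|\delta\|^2\le2\|w-\bar w\|_C^2$ by (9). Hence

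$$\mathbb ER\le\tfrac23\alpha^2\|w-\bar w\|_C^2\le\alpha^2\|w\|_C^2+2\alpha^2\|\bar w\|_C^2.$$

Each of $(1-\alpha)^2+2\alpha^2$, $\frac1{1+2\alpha}$ and $1-\frac1c$ is at most $1-\alpha$, and $\frac N{N+2\alpha}\le1-\frac\alpha N$. Thus

$$\mathbb E[Y^++Z^+]\le(1-\alpha/N)Y+(1-\alpha)Z.$$

After the acceptance step, the expected value of $Y+NZ$ is

$$\mathbb E[Y^++Z^+]+(N-1)Z\le(1-\alpha/N)(Y+NZ).\qquad∎$$
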